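\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\tc}{\mathsf{TC}}
\DeclareMathOperator{\zcl}{\mathsf{zcl}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Motion planning in tori by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cohen--Pruidze formula for the topological complexity of a subcomplex of a product of odd-dimensional spheres. All the local rules come from one formula that depends on a unit complex number, and their domains form a cover by the pigeonhole principle. The formulas for right-angled Artin groups and general position arrangements follow.
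\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a path-connected space, thought of as the set of states of a machine. To plan motions in $X$ is to assign to each pair of states a path from the first to the second. Write $PX$ for the space of paths in $X$ and $\pi\colon PX\to X\times X$ for the map recording the two endpoints. Farber \cite{Fa03,Fa04} measures the difficulty of the problem by the number of continuous partial sections of $\pi$ needed to solve it.

\begin{definition}\label{def:planner}
A \emph{motion planner} for $X$ is a partition of $X\times X$ into finitely many Euclidean neighborhood retracts (ENRs), its \emph{local domains}, together with a continuous section of $\pi$ over each, its \emph{local rules}. The \emph{topological complexity} $\tc(X)$ is the least possible number of local domains. A planner attaining this number is \emph{optimal}.
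\end{definition}

Let $\bS$ be an odd-dimensional sphere, with one $0$-cell and one top cell. The cells of $\bS^{\times n}$ are then indexed by the subsets of $[n]=\{1,\dots,n\}$. This note gives a new proof of the main theorem of Cohen and Pruidze \cite{CP}.

\begin{theo}
Let $X$ be a subcomplex of $\bS^{\times n}$, and let $z(X)$ be the maximum of $|J\cup K|$ over all sets $J,K$ that index cells of $X$. Then $\tc(X)=z(X)+1$, and an optimal motion planner can be written down explicitly.
\end{theo}

The difficulty lies in the upper bound. Yuzvinsky \cite{Yu} built a planner for the skeleta of $(S^1)^{\times n}$, in which a coordinate that starts at the base point waits there until half time, and one that ends there arrives by half time. The rules in \cite{CP} move all coordinates at once, and so can leave $X$. This happens in $S^1\vee S^1$ when the endpoints lie on different circles. The proof was corrected in \cite{GGGHMR}, and Gonz\'alez, Guti\'errez and Yuzvinsky \cite{GGY} extended the theorem to spheres of arbitrary dimensions and to higher topological complexity. Other polyhedral products are treated in \cite{AG,AGO}. Simpler proofs of the lower bound are known for right-angled Artin groups, see \cite{FO}, where the upper bound is quoted from \cite{GGY}.

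The planners of \cite{Yu,CP,GGY} stratify $X\times X$ according to which coordinates of the two points are equal, or antipodal. Each stratum receives its own rule, and the strata are grouped into local domains. One must then check that the strata in a group are separated from one another, so that their rules fit together continuously.

Our proof needs no strata, no gluing of rules, and no special rule for antipodal points. For a unit complex number $\omega$ with $\re\omega\ge0$, a single formula gives a rule on the whole open set
\[
\{(\bx,\by)\in X\times X\mid x_i\ne-\omega y_i\text{ for all }i\}.
\]
A pair $(\bx,\by)$ differs in at most $z(X)$ coordinates, and each of these rules out at most one $\omega$. So any $z(X)+1$ values of $\omega$ give a cover. The lower bound is obtained without computing the ring $H^*(X)$.

Several ingredients are borrowed. The timing condition \eqref{eq:wait} is Yuzvinsky's. The arcs along which we move are those of the ``gamma trick'' of numerical homotopy continuation \cite[Ch.~7]{SW}. Counting the members of a cover that miss a point is familiar from Ostrand-type covers, which are used for topological complexity in \cite{Dr,AGO}; there the extra members are assembled from pieces of a given cover. The cohomology class in the lower bound is the one used in \cite{FY,Yu,CP}, and testing it on a product of two tori parallels arguments in \cite{Dr,GLO,FO}. Our contribution is the rule \eqref{eq:rule} and the cover \eqref{eq:domains} that it makes possible.

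Section \ref{sec:tc} states the general facts we use, and Section \ref{sec:tori} contains the whole proof. Sections \ref{sec:ra} and \ref{sec:gp} deduce the formulas for right-angled Artin groups and for arrangements. Section \ref{sec:even} shows that the same count handles even-dimensional spheres, and indeed proves the general theorem of \cite{GGY}.

\section{Background on topological complexity}\label{sec:tc}

Cohomology has rational coefficients throughout. A \emph{zero-divisor} is a class in $H^*(X\times X)$ that vanishes on the diagonal, such as $1\otimes u-u\otimes1$ for $u\in H^*(X)$. Let $\zcl(X)$ be the greatest length of a nonzero product of zero-divisors. We use three standard results of Farber.

\begin{thm}\label{thm:farber}
Let $X$ be a connected finite polyhedron or smooth manifold.
\begin{enumerate}
\item $\tc(X)$ is the least size of an open cover of $X\times X$ such that $\pi$ has a continuous section over each member \textup{(\cite{Fa04}, \cite[\S13]{Fa05})}.
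\item $\tc(X)$ depends only on the homotopy type of $X$ \textup{(\cite[Thm.~3]{Fa03})}.
\item $\tc(X)>\zcl(X)$ \textup{(\cite[Thm.~7]{Fa03})}.
\end{enumerate}
\end{thm}

Subcomplexes of products of spheres are compact semialgebraic sets, hence finite polyhedra. It will be convenient to parametrize paths by $[-2,2]$.

\section{Motion planning in subcomplexes of tori}\label{sec:tori}

Let $\bS=S^{2k-1}$ be the unit sphere in $\C^k$, with base point $e$. We start with a family of rules for $\bS$.

\begin{lem}\label{lem:sphere}
Let $\omega\in\C$ satisfy $|\omega|=1$ and $\re\omega\ge0$. For $x,y\in\bS$ with $x\ne-\omega y$ there is a path $t\mapsto\gamma_\omega(x,y,t)$ in $\bS$ from $x$ to $y$, continuous in $(x,y,t)$, which
\begin{equation}\label{eq:wait}
\text{is at $e$ for $t\le0$ if $x=e$,}\quad\text{and}\quad\text{is at $e$ for $t\ge0$ if $y=e$.}
\end{equation}
\end{lem}

\begin{proof}
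For $t\in[-2,2]$, put
\begin{equation}\label{eq:rule}
a=\max\{0,\,|y-e|-t\},\qquad b=\max\{0,\,|x-e|+t\},\qquad
w=\frac{ax+b\omega y}{a+b\omega}.
\end{equation}
We have $|a+b\omega|^2\ge a^2+b^2$, so the denominator vanishes only if $a=b=0$, that is, only at $(x,y,t)=(e,e,0)$. Set $w=e$ there. Then $w$ is continuous, because elsewhere
\[
|w-x|=\frac{b\,|y-x|}{|a+b\omega|}\le|y-x|.
\]
If $w=0$, then $ax=-b\omega y$, so $a=b>0$ and $x=-\omega y$, which is excluded. We may therefore define $\gamma_\omega=w/|w|$.

If $t=-2$, or if $x=e$ and $t\le0$, then $b=0$ and $\gamma_\omega=x$. If $t=2$, or if $y=e$ and $t\ge0$, then $a=0$ and $\gamma_\omega=y$.
\end{proof}

\begin{remark}
Geometrically, $w$ travels along a circular arc in the complex line through $x$ and $y$. Different values of $\omega$ give arcs that meet only at their ends, so at most one of them passes through the origin.
\end{remark}

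For $\bx\in\bS^{\times n}$, let $\supp\bx=\{i\mid x_i\ne e\}$. The open cell indexed by $J\subseteq[n]$ consists of the points with support $J$. Its closure $\bT_J$ is a product of $|J|$ spheres. A nonempty subcomplex therefore has the form
\[
X=\{\bx\in\bS^{\times n}\mid\supp\bx\in\Delta\},
\]
where $\Delta$ is a family of subsets of $[n]$ closed under passing to subsets. In this notation,
\[
z(X)=\max\{|J\cup K|\mid J,K\in\Delta\}.
\]
Replacing $K$ by $K\setminus J$ shows that the maximum is attained by disjoint sets, so this is the number $z(X)$ of \cite{CP}.

\begin{thm}\label{thm:main}
Every nonempty subcomplex $X$ of $\bS^{\times n}$ has $\tc(X)=z(X)+1$.
\end{thm}

We prove the two inequalities in turn, writing $z=z(X)$.

\begin{prop}\label{prop:upper}
The space $X\times X$ is covered by $z+1$ open sets over each of which $\pi$ has a continuous section.
\end{prop}

\begin{proof}
Choose distinct unit complex numbers $\omega_0,\dots,\omega_z$ with $\re\omega_j\ge0$, and define open sets
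\begin{equation}\label{eq:domains}
U_j=\{(\bx,\by)\in X\times X\mid x_i\ne-\omega_jy_i\text{ for all }i\},\qquad 0\le j\le z.
\end{equation}
Let $(\bx,\by)\in X\times X$. For each $i$, the equation $x_i=-\omega_jy_i$ holds for at most one $j$, and for none if $x_i=y_i=e$. Hence $(\bx,\by)$ is missing from at most $|\supp\bx\cup\supp\by|\le z$ of the $z+1$ sets. So the sets cover.

For $(\bx,\by)\in U_j$, let $s_j(\bx,\by)$ be the path from $\bx$ to $\by$ whose $i$-th coordinate is $\gamma_{\omega_j}(x_i,y_i,t)$. It depends continuously on $(\bx,\by)$. By \eqref{eq:wait}, its support at time $t$ is contained in $\supp\bx$ if $t\le0$, and in $\supp\by$ if $t\ge0$. So the path lies in $X$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\zcl(X)\ge z$.
\end{prop}

\begin{proof}
Let $u_i\in H^{2k-1}(X)$ be the pullback of a generator under the $i$-th coordinate map, and let $\bar u_i=1\otimes u_i-u_i\otimes1$. Choose disjoint $J,K\in\Delta$ with $|J\cup K|=z$. The subspace $\bT_J\times\bT_K$ of $X\times X$ is a product of $z$ spheres, one for each $i\in J\cup K$. On it, one of $x_i,y_i$ is the projection to the sphere indexed by $i$, and the other is constant. So $\bar u_i$ restricts, up to sign, to the generator of that sphere. Thus $\prod_{i\in J\cup K}\bar u_i$ restricts to a generator of the top cohomology, and is nonzero.
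\end{proof}

By Theorem \ref{thm:farber}, we have $z\le\zcl(X)<\tc(X)\le z+1$. This proves Theorem \ref{thm:main}. It also makes the optimal planner explicit: use the first rule that applies.

\begin{cor}\label{cor:planner}
The sets $F_j=U_j\setminus(U_0\cup\dots\cup U_{j-1})$ and the restrictions of the maps $s_j$ form an optimal motion planner for $X$. Moreover, $\zcl(X)=z(X)$.
\end{cor}

\begin{proof}
It remains only to see that each $F_j$ is an ENR. It is locally compact, being locally closed in $X\times X$, and locally contractible, being semialgebraic \cite[\S9.3]{BCR}. A subset of Euclidean space with these two properties is an ENR \cite[IV.8.12]{Do}.
\end{proof}

\section{Right-angled Artin groups}\label{sec:ra}

Let $\Gamma$ be a simple graph on $[n]$. Its right-angled Artin group $G_\Gamma$ is generated by the vertices, subject to the relations that adjacent vertices commute. Taking $\Delta$ to be the family of cliques of $\Gamma$ gives a subcomplex $X_\Gamma$ of $(S^1)^{\times n}$, which is a $K(G_\Gamma,1)$ by \cite{CD,MVW}. Let $z(\Gamma)$ be the greatest number of vertices in a union of two cliques.

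\begin{thm}[\cite{CP}]
For every finite simple graph $\Gamma$, we have $\tc(X_\Gamma)=z(\Gamma)+1$.
\end{thm}

\begin{proof}
By definition $z(X_\Gamma)=z(\Gamma)$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{General position arrangements}\label{sec:gp}

Let $X_\A$ be the complement of an arrangement $\A$ of $n$ affine hyperplanes in general position in $\C^\ell$. Then $X_\A$ is homotopy equivalent to the $\ell$-skeleton of $(S^1)^{\times n}$. For $n>\ell$ this is Hattori's theorem \cite{Ha}. For $n\le\ell$ the skeleton is the whole torus, and $X_\A\cong(\C^*)^n\times\C^{\ell-n}$.

\begin{thm}[\cite{Yu,CP}]
For such an arrangement, $\tc(X_\A)=\min\{n+1,2\ell+1\}$.
\end{thm}

\begin{proof}
For the $\ell$-skeleton, $\Delta$ consists of the subsets of $[n]$ with at most $\ell$ elements. The largest union of two of them has $\min\{n,2\ell\}$ elements. Apply Theorem \ref{thm:main} and homotopy invariance.
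\end{proof}

\section{Even-dimensional spheres and higher topological complexity}\label{sec:even}

Now let $X$ be a nonempty subcomplex of $S^{m_1}\times\dots\times S^{m_n}$, where the $m_i\ge1$ are arbitrary. Define supports, $\Delta$, $\bT_J$ and $u_i$ as before, and let $O=\{i\mid m_i\text{ is odd}\}$.

An even-dimensional sphere $S$ needs a different family of rules. Given $p\in S\setminus\{e\}$, identify $S\setminus\{p\}$ with a Euclidean space having $e$ as origin. For $x,y\ne p$, set
\[
\delta_p(x,y,t)=\begin{cases}-tx/2&\text{if }-2\le t\le0,\\ ty/2&\text{if }0\le t\le2.\end{cases}
\]
This path from $x$ to $y$ is continuous in $(x,y,t)$ and satisfies \eqref{eq:wait}.

For $s\ge2$, Rudyak's \emph{higher topological complexity} $\tc_s(X)$ \cite{Ru} is the least size of an open cover of $X^s$ such that, on each member, one can continuously assign to $(\bx^1,\dots,\bx^s)$ paths from a common initial point to $\bx^1,\dots,\bx^s$. Thus $\tc_2=\tc$. (The normalization in \cite{GGY} is smaller by one.) The number $\tc_s(X)$ exceeds the length of any nonzero product of classes in $H^*(X^s)$ that vanish on the diagonal; see \cite[Prop.~1.2]{GGY}, a case of Schwarz's cup-length bound.

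\begin{thm}[\cite{GGY}]\label{thm:general}
We have $\tc_s(X)=N+1$, where
\[
N=\max_{J_1,\dots,J_s\in\Delta}\bigl(|J_1|+\dots+|J_s|-|J_1\cap\dots\cap J_s\cap O|\bigr).
\]
\end{thm}

\begin{proof}
Given $J_1,\dots,J_s$, let $c_i$ be the number of these sets that contain $i$. Put $d_i=\min\{c_i,s-1\}$ for $i\in O$, and $d_i=c_i$ otherwise. The quantity being maximized is $\sum_id_i$.

Choose distinct $\omega_0,\dots,\omega_N$ as in Lemma \ref{lem:sphere} and, for each $i\notin O$, distinct points $p_{i0},\dots,p_{iN}$ of $S^{m_i}\setminus\{e\}$. Let $U_j\subseteq X^s$ be the open set on which, for all $r$,
\[
x_i^1\ne-\omega_jx_i^r\quad(i\in O),\qquad\qquad x_i^r\ne p_{ij}\quad(i\notin O).
\]
On $U_j$, join $\bx^1$ to each $\bx^r$, using $\gamma_{\omega_j}$ or $\delta_{p_{ij}}$ in the $i$-th coordinate. These paths lie in $X$ by \eqref{eq:wait}.

Given a point of $X^s$, take $J_r=\supp\bx^r$. A coordinate $i\notin O$ rules out at most $c_i$ indices $j$. For $i\in O$, the list $x_i^1,\dots,x_i^s$ has at most $d_i+1$ distinct values. The value $x_i^1$ rules out no index, and each other value rules out at most one. In all, at most $\sum_id_i\le N$ indices are ruled out. So the $U_j$ cover $X^s$, and $\tc_s(X)\le N+1$.

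For the lower bound, choose $J_1,\dots,J_s$ attaining $N$, and restrict to
\[
\bT_{J_1}\times\dots\times\bT_{J_s}\cong\prod_i(S^{m_i})^{c_i}.
\]
Fix $i$, and let $v_r$ be the restriction of the class $u_i$ from the $r$-th factor of $X^s$. It is zero if $i\notin J_r$, and the remaining $v_r$ are the standard generators of $H^*((S^{m_i})^{c_i})$. Each difference $v_r-v_q$ is the restriction of a class vanishing on the diagonal. By the K\"unneth formula, it suffices to find for each $i$ a nonzero product of $d_i$ such differences.

If $i\notin J_q$ for some $q$, take the product of $v_r-v_q$ over all $r$ with $i\in J_r$. Otherwise, take $\prod_{r=2}^s(v_r-v_1)$, which contains the monomial $v_2\cdots v_s$. If in this last case $m_i$ is even, multiply once more by $v_2-v_1$ to get $-2v_1\cdots v_s\ne0$.
\end{proof}

The case $s=2$, $O=\emptyset$ is the even-dimensional theorem of \cite{CP}.

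\begin{cor}
A subcomplex $X$ of $(S^{2k})^{\times n}$ of dimension $2k\ell$ has $\tc(X)=2\ell+1$. \qed
\end{cor}

\end{document}
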